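\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem{step}{Step}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{CS}{Castelnuovo--Severi inequality}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Base-Point-Free Pencils on Arbitrary Smooth Curves}
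\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degrees in which a smooth complex curve $X$ of genus $g$ maps to $\PP^1$ with full symmetric monodromy. If $X$ is not a cover of small degree, every degree from about $(g+\gon X)/2$ onward occurs. For such curves of gonality $o(g)$, this is asymptotically the Brill--Noether bound $g/2$. On an arbitrary curve, every degree $d\ge(2g+4)/3$ occurs unless the Castelnuovo--Severi inequality for a double covering forbids it, and this threshold is optimal. Both results come from a construction of pencils out of linearly dependent subsets of the fibers of a covering.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$. Brill--Noether theory provides a pencil on $X$ of each degree $d\ge g/2+1$. When $X$ is special, however, these pencils may all have base points, or may all be induced from a curve covered by $X$. The classical reason for this is the following.

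\begin{CS}[{cf.~\cite[p.\,366]{ACGH}}]
Let $f:X\to Y$ be a covering of degree $k$ of a curve of genus $q$, and let $\varphi:X\to\PP^1$ have degree $d$. If $(f,\varphi)$ is birational onto its image, then $g\le kq+(k-1)(d-1)$.
\end{CS}

We look for morphisms which are nontrivial with respect to all coverings at once.

\begin{definition}
A morphism $\varphi:X\to\PP^1$ of degree $d$ is \emph{indecomposable} if no field lies strictly between $\CC(\varphi)$ and $\CC(X)$. It is \emph{symmetric} if its monodromy group is $S_d$; it is then indecomposable. It is \emph{unobstructed} if $H^1(X,\varphi^*T_{\PP^1})=0$.
\end{definition}

\begin{question}
From which degree onward does a given curve $X$ admit symmetric morphisms to $\PP^1$? In what range is the Castelnuovo--Severi inequality the only obstruction?
\end{question}

The range $d\ge g+1$ is classical. Below it, the existence of base-point-free pencils has mostly been studied one class of curves at a time. Maroni \cite{Maroni} settled the trigonal case; cf.~\cite{MS}. For double covers, Keem and Ohbuchi \cite{KO} proved the converse of the Castelnuovo--Severi inequality when $g\ge4q$; see the account in \cite{Fuentes}. For triple covers with $g\ge9q+4$, Shin \cite{Shin}, improving on \cite{KKO}, located the threshold to within $4q$ in terms of the Tschirnhausen module. Smooth plane curves are treated in \cite{GR}, and \emph{general} curves of given gonality in \cite{CKM94,Larson}. For arbitrary curves, the earlier results known to us come from dimension theorems of Martens--Mumford type, such as those in \cite{CKM92}, and concern degrees close to $g$.

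Our first result reaches the Brill--Noether range with no generality assumption.

\begin{maintheorem}[{Theorem~\ref{thm:half}}]\label{main:A}
For every $\varepsilon>0$ there is an integer $k$ with the following property. Suppose that $X$ has a morphism of degree $n$ to $\PP^1$ which factors through no covering $X\to Y$ of degree between $2$ and $k$. Then $X$ admits a symmetric unobstructed morphism of every degree
\[
d\ge\Bigl(\frac12+\varepsilon\Bigr)(g+n).
\]
\end{maintheorem}

If $X$ is not a cover of degree between $2$ and $k$, one may take $n=\gon X$. The threshold is then $(\frac12+\varepsilon+o(1))g$ whenever $\gon X=o(g)$. The coefficient $\frac12$ of $g$ cannot be lowered; see Remark~\ref{rem:half}.

Our second result has no hypothesis on $X$. It answers the second part of the Question.

\begin{maintheorem}[{Theorem~\ref{thm:sharp}}]\label{main:B}
Let $d$ be an integer with
\[
d\ge\frac{2g+4}{3}.
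\]
Then $X$ admits a symmetric morphism of degree $d$ if and only if $X$ is not a double cover of a curve of genus $q$ with $d\le g-2q$. When such a morphism exists, it can be chosen unobstructed.
\end{maintheorem}

For every $g\ge7$ with $g\equiv1\pmod3$, the statement fails for $d=(2g+4)/3-1$; see Remark~\ref{rem:sharp}. By the theorem, the L\"uroth semigroup of a curve which is not a double cover, that is, the set of degrees of its rational functions, contains all integers $d\ge(2g+4)/3$.

Shin \cite{Shin} asked for the degrees of nontrivial pencils on a cover of arbitrary prime degree. In that setting a short dimension count gives an explicit companion to Main Theorem~\ref{main:A}.

\begin{maintheorem}[{Theorem~\ref{thm:prime}}]\label{main:C}
If $X$ is a cover of prime degree $k$ of a curve of genus $q$, then $X$ admits a symmetric morphism of every degree
\[
d\ge\frac{k}{2(k-1)}\,g+k(3q+k).
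\]
\end{maintheorem}

Section~\ref{sec:constructions} contains two constructions of morphisms. Main Theorems~\ref{main:A} and~\ref{main:C} are proved in Section~\ref{sec:circuits}. Section~\ref{sec:families} gives inequalities for families of morphisms, which are used in Section~\ref{sec:converse} to prove Main Theorem~\ref{main:B}.

\subsubsection*{Ideas of proofs}
A morphism to $\PP^1$ is a section of the ruled surface $X\times\PP^1$. We degenerate this surface repeatedly to the normal bundle of a section. The problem becomes that of finding divisors $D_0,D_1,\dots$, each minimally dependent for the differentials which vanish doubly on the previous ones, until no differential is left. If almost every point imposes two conditions, the total degree is about $g/2$. We choose the $D_i$ inside fibers of a given morphism. For Main Theorem~\ref{main:A}, a combinatorial argument shows that they can be chosen large unless the monodromy has small blocks.

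For Main Theorem~\ref{main:B}, suppose that a symmetric morphism of degree $e$ moves in a family of dimension $z$. Adding general points gives a new morphism of degree at most $g-(e-z)$. The construction inside fibers gives an unobstructed morphism of degree at most about $(g+(e-z))/2$. One of these two numbers is at most about $2g/3$. The rest of the proof deals with families induced from other curves.

\subsection{Preliminaries}

\subsubsection{Notations and conventions}
Curves are smooth, irreducible and projective over $\CC$. We write line bundles additively, $K$ is the canonical bundle of $X$, and $x_+=\max\{x,0\}$. A \emph{morphism} without specified target is a nonconstant morphism to $\PP^1$. The results of this subsection and of Sections~\ref{sec:constructions} and~\ref{sec:families} are used for curves of any genus.

\subsubsection{Spaces of morphisms}
Let $\Hom_e(X)$ be the scheme of morphisms of degree $e$. Let $\varphi\in\Hom_e(X)$, put $L=\varphi^*\OO(1)$, and let $z$ be the local dimension of $\Hom_e(X)$ at $\varphi$. The tangent space at $\varphi$ is $H^0(2L)$, and by \cite[II.1]{Kollar}
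\begin{equation}\label{eq:dim}
2e-g+1\le z\le h^0(2L).
\end{equation}
Both are equalities if $\varphi$ is unobstructed. The monodromy group of a morphism close to $\varphi$ contains that of $\varphi$. So if a component of $\Hom_e(X)$ contains a symmetric morphism, its general member is symmetric.

Write $\varphi_*\OO_X=\OO\oplus\bigoplus_{j=1}^{e-1}\OO(-e_j)$, and for $i\ge0$ set
\[
r_i=h^0(K-iL)-h^0(K-(i+1)L)=\#\{j:e_j\ge i+2\}.
\]
The sequence $(r_i)$ is nonincreasing, and
\begin{equation}\label{eq:r}
r_0=e+1-h^0(L),\qquad \sum_{i\ge0}r_i=g.
\end{equation}
The morphism $\varphi$ is unobstructed if and only if $r_2=0$.

\subsubsection{Birational series}
We call a line bundle \emph{birational} if its complete series is base-point-free, has dimension at least $2$, and maps the curve birationally onto its image.

\begin{lemma}\label{lem:birational}
If $A$ is birational, a general pencil in $|A|$ is symmetric. Moreover, there are symmetric morphisms of every degree $d$ with $\deg A-h^0(A)+2\le d\le\deg A$.
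\end{lemma}

\begin{proof}
The monodromy group of a general hyperplane section is the full symmetric group \cite[III.1]{ACGH}, and by the Lefschetz theorem a general pencil has the same group. By the general position theorem, subtracting a general point preserves birationality as long as $h^0\ge4$. It remains to treat the projection of a plane curve of degree $d+1\ge3$ from a general point $p$ of the curve.

As $p$ and the line through it both vary, the monodromy on the other $d$ points is $S_d$. The monodromy group for a fixed general $p$ is a normal subgroup of this. A general tangent line is simply tangent at a single point, and its other intersections with the curve move. Hence such a line passes through $p$ and is tangent elsewhere. The normal subgroup therefore contains a transposition, and equals $S_d$.
\end{proof}

\subsubsection{Polar divisors and circuits}
The following is a form of Serre duality.

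\begin{lemma}\label{lem:polar}
An effective divisor $D$ is the polar divisor of a rational section of a line bundle $N$ if and only if some generator of the $\OO_D$-module $H^0((K-N)|_D)^\vee$ annihilates $H^0(K-N)$.
\end{lemma}

Each point of $X$ defines, up to a scalar, a functional on $W=H^0(K-N)$. Thus every finite subset of $X$ carries a matroid; for the terminology see \cite{Oxley}. A \emph{circuit for $W$} is a minimal dependent set. Its linear relation has no zero coefficient, so a circuit is the polar divisor of a rational section of $N$.

\section{Two constructions of morphisms}\label{sec:constructions}

\subsection{Adding general points}
The first construction is a variant of the smoothing of combs \cite[II.7]{Kollar}; compare also \cite[Lemma~3.2]{BKP}.

\begin{lemma}\label{lem:add}
Let $z$ be the local dimension of $\Hom_e(X)$ at $\varphi$. Then there is a symmetric morphism of some degree $e'$ with
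\[
e<e'\le g-e+z.
\]
If $\varphi$ is unobstructed, there are symmetric unobstructed morphisms of all degrees greater than $e$.
\end{lemma}

\begin{proof}
Set $m=g-2e+z$. Then $m\ge1$ by \eqref{eq:dim}. Let $Q$ be the Quot scheme of invertible subsheaves of $\OO_X^2$ of degree $-(e+m)$. Its points are pairs $(\psi,B)$ of a possibly constant map to $\PP^1$ and a base divisor, with $\deg\psi+\deg B=e+m$. Every component of $Q$ has dimension at least $2(e+m)-g+1=z+m+1$.

Let $P$ be a sum of $m$ general points. Near $(\varphi,P)$, the pairs with $\deg B=m$ form a set of dimension at most $z+m$. So $(\varphi,P)$ is a limit of pairs $(\psi_t,B_t)$ in which $B_t$ tends to $P-P'$, with $0\ne P'\le P$. The morphisms $\psi_t$ have degree $e'=e+\deg P'$, and they converge to $\varphi$ locally uniformly outside $P'$.

For $p\in P'$ choose disjoint small discs $\Delta_p$ around $\varphi(p)$, free of branch points of $\varphi$. Near the limit, the covering $\psi_t$ over the complement of these discs consists of a copy of the connected covering $\varphi$ and, for each $p\in P'$, one new sheet $b_p$ lying close to $p$. Over $\Delta_p$ the only sheets which can be permuted are $b_p$ and the old sheet $a_p$ through $p$. They are permuted, because $X$ is connected. The monodromy group thus contains the transpositions $(a_p\,b_p)$, and also a subgroup which is transitive on the old sheets and fixes the new ones. These generate $S_{e'}$.

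If $\varphi$ is unobstructed, then $m=1$, and $\psi_t^*T_{\PP^1}$ tends to the nonspecial bundle $2L+2P$. So $\psi_t$ is unobstructed of degree $e+1$, and we may repeat the argument.
\end{proof}

\subsection{Degenerating ruled surfaces}
The second construction is an iterated deformation to the normal cone.

\begin{lemma}\label{lem:cone}
Let $N_0=\OO_X$ and $l\ge1$. For $0\le i<l$, let $D_i\ne0$ be the polar divisor of a rational section $\tau_i$ of $N_i$, and set $N_{i+1}=N_i+2D_i$. If $H^1(N_l)=0$, then $X$ has an unobstructed morphism of degree $\sum\deg D_i$.

If $l=2$, there is a sequence of such morphisms converging to $\tau_0$ locally uniformly outside $D_1$.
\end{lemma}

\begin{proof}
Let $S_i$ be the ruled surface obtained by adding a section at infinity to the total space of $N_i$. The graph of $\tau_i$ is a section of $S_i$ with normal bundle $N_{i+1}$. So $S_i$ is the bundle of lines in an extension
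\[
0\to\OO_X\to V\to N_{i+1}\to0,
\]
where the subbundle corresponds to the graph. Multiplying the extension class by $t\in\CC$ gives a family of ruled surfaces with fiber $S_i$ for $t\ne0$ and fiber $S_{i+1}$ for $t=0$.

A section of $S_{i+1}$ with nonspecial normal bundle deforms to the nearby fibers. Its normal bundle stays nonspecial and keeps its degree. Starting from the graph of $\tau_{l-1}$ in $S_{l-1}$ and descending, we obtain a section of $S_0=X\times\PP^1$ whose normal bundle is nonspecial of degree $2\sum\deg D_i$. This is the required morphism.

The identification of the fiber over $t\ne0$ with $S_i$ multiplies the coordinate normal to the graph of $\tau_i$ by $t$. This gives the last assertion.
\end{proof}

\section{Circuits in the fibers of a covering}\label{sec:circuits}

We apply Lemma~\ref{lem:cone} with the $D_i$ contained in general fibers of a fixed morphism $\varphi$. For a space $W\subset H^0(K)$, the matroid of a general fiber is invariant under the monodromy group of $\varphi$.

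\subsection{Symmetric coverings}
The next result plays the role of Maroni's existence theorem for coverings of any degree.

\begin{proposition}\label{prop:walk}
Let $\varphi$ be a symmetric morphism of degree $e$ on a curve $X$ of positive genus. Let $l$ be the number of $j\ge0$ with $r_{2j}>0$. Then $X$ has an unobstructed morphism of degree
\[
\mu=l+\sum_{j\ge0}r_{2j}=\max_j\lfloor e_j/2\rfloor+\sum_j\lfloor e_j/2\rfloor .
\]
\end{proposition}

\begin{proof}
Take general fibers $F_0,\dots,F_{l-1}$, and set $W_j=H^0(K-2F_0-\dots-2F_{j-1})$. Then $W_l=0$. For $j<l$, the fiber $F_j$ has rank $r_{2j}\le e-1$ for $W_j$. Since the monodromy group is $S_e$, any $r_{2j}+1$ of its points form a circuit $D_j$ which spans $F_j$.

The functionals at the other points of $F_j$ are linear combinations of those at $r_{2j}$ points of $D_j$, with coefficients which vary holomorphically with the fiber. Differentiating these relations shows that an element of $W_j$ vanishing doubly on $D_j$ vanishes doubly on $F_j$. By induction, $H^0(K-2D_0-\dots-2D_{j-1})=W_j$ for all $j\le l$. Now apply Lemma~\ref{lem:cone}.
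\end{proof}

\subsection{Arbitrary coverings}
In general a circuit need not span its fiber, but its effect can still be measured.

\begin{lemma}\label{lem:potential}
Let $\varphi$ have degree $n$, and let $N$ be an effective divisor. Let $w$ be the dimension of $W=H^0(K-N)$, and $r$ the rank of a general fiber for $W$. Then
\[
w\le r(2g-2+n)/n.
\]
If $D$ is a circuit of size $m$ in a general fiber, and $w',r'$ are the corresponding numbers for $N+2D$, then
\[
w'+r'\le w+r-2(m-1).
\]
\end{lemma}

\begin{proof}
Let $\WW$ be the sum of the summands of nonnegative degree of $\varphi_*(K-N)$. It has rank $r$, and $H^0(\WW)=W$. Each summand has degree at most $(2g-2)/n$, which gives the first inequality.

Let $D'$ be $D$ with one point removed. Since $D'$ is independent, Nakayama's lemma shows that $\WW\to\varphi_*((K-N)|_{2D'})$ is surjective. Its kernel $\WW'$ contains $\WW(-2)$, so all summands of $\WW'$ have degree at least $-2$. Suppose that $t$ of them have degree $-2$. Then
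\[
h^0(\WW')=\chi(\WW')+t=w-2(m-1)+t,
\]
and the sections of $\WW'$ generate a sheaf of rank at most $r-t$. The second inequality follows, because $H^0(K-N-2D)\subset H^0(\WW')$.
\end{proof}

To find large circuits we use a result of Seymour, published in \cite{DOO}: \emph{if $C$ is a circuit of maximal size in a connected matroid $M$, then every circuit of the contraction $M/C$ has fewer than $|C|$ elements.}

\begin{lemma}\label{lem:matroid}
For $b,c\ge1$ there is a number $\kappa(b,c)$ with the following property. Let $M$ be a matroid whose circuits have at most $c$ elements. Call a cocircuit \emph{small} if it has at most $b$ elements, and consider the equivalence relation generated by lying in a common small cocircuit. Then each class has at most $\kappa(b,c)$ elements.
\end{lemma}

\begin{proof}
We first show that an element $x$ lies in at most $c^b$ small cocircuits. Let $C^*$ be one of them, and let $x\in I\subsetneq C^*$. The complement of $I$ spans, so some circuit meets $I$ exactly in $x$. Fix such a circuit, depending only on $x$ and $I$. A circuit and a cocircuit never share exactly one element, so $C^*$ contains one of the at most $c-1$ other elements of this circuit. Starting from $I=\{x\}$, we recover $C^*$ after at most $b-1$ such choices.

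We now use induction on $c$. If $c=1$, all cocircuits are singletons. Let $c>1$, and let $A$ be a class with at least two elements. Contracting the complement of $A$ keeps the cocircuits contained in $A$ and does not enlarge circuits. So we may assume that $A$ is the whole ground set. Then $M$ is connected.

Let $C$ be a circuit of maximal size. The cocircuits of $M/C$ are the cocircuits of $M$ disjoint from $C$. By Seymour's result, each class of $M/C$ has at most $\kappa(b,c-1)$ elements. Since $M$ has a single class, each class of $M/C$ meets a small cocircuit of $M$ which meets $C$. Hence $|A|\le c+bc^{b+1}\kappa(b,c-1)$.
\end{proof}

\begin{theorem}\label{thm:half}
For every $\varepsilon>0$ there is an integer $k$ with the following property. Let $X$ have genus $g\ge2$, and let $\varphi:X\to\PP^1$ be a morphism of degree $n$ which factors through no covering $X\to Y$ of degree between $2$ and $k$. Then $X$ admits a symmetric unobstructed morphism of every degree $d\ge(\frac12+\varepsilon)(g+n)$.
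\end{theorem}

\begin{proof}
Choose an integer $c\ge\max\{2,2/\varepsilon\}$, and set $k=\max\{4c,\kappa(c^2,c)\}$. Applying the hypothesis to $\varphi$ itself gives $n>k$.

Let $W\subset H^0(K)$ be a subspace for which a general fiber $F$ has rank $r>n/c$. We claim that $F$ contains a circuit with more than $c$ points.

Suppose not, and choose a basis of $F$. The fundamental circuit of each of the other $n-r$ points contains at most $c-1$ basis points. So some basis point occurs in at most $(n-r)(c-1)/r<(c-1)^2$ of these circuits. Its fundamental cocircuit then has at most $c^2$ points. The trace of a holomorphic differential under $\varphi$ is zero, so there is a linear relation involving every point of $F$. Hence this cocircuit has at least two points.

The equivalence relation of Lemma~\ref{lem:matroid}, with $b=c^2$, is invariant under monodromy. Its classes therefore form a system of blocks of size between $2$ and $k$. Such a system gives a factorization of $\varphi$ through a covering of that degree, contrary to hypothesis. This proves the claim.

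Start with $N=0$, and use the notation of Lemma~\ref{lem:potential}. As long as $r>n/c$, choose a circuit $D_i$ of size $m_i>c$ in a general fiber, and replace $N$ by $N+2D_i$. Initially $w+r\le g+n$. So the process stops, and the final value of $w$ satisfies
\[
2\sum(m_i-1)\le g+n-w,\qquad w\le(2g+n)/c.
\]
If $w>0$, take $w+1$ general points of $X$ as one last circuit. No differential then remains. Since $m_i\le(1+1/c)(m_i-1)$, Lemma~\ref{lem:cone} gives an unobstructed morphism of degree
\[
\mu\le\Bigl(1+\frac1c\Bigr)\frac{g+n-w}{2}+w+1\le\Bigl(\frac12+\frac{3}{2c}\Bigr)(g+n)+1.
\]
As $n>4c$, we have $\mu<(\frac12+\frac2c)(g+n)$. Lemma~\ref{lem:add} finishes the proof.
\end{proof}

\begin{remark}\label{rem:half}
On a general $n$-gonal curve with $n<g/2+1$, every morphism of degree less than $g/2+1$ factors through the $n$-gonal one \cite{AC}. So the coefficient $\frac12$ of $g$ is optimal. The hypothesis on coverings cannot be omitted, as double covers and the curves of Remark~\ref{rem:sharp} show. We do not know whether the term $n/2$ can be removed when the gonality is proportional to $g$.
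\end{remark}

\subsection{Coverings of prime degree}

\begin{theorem}\label{thm:prime}
Let $f:X\to Y$ be a covering of prime degree $k$, where $Y$ has genus $q$. Then $X$ admits a symmetric morphism of every degree $d\ge\frac{k}{2(k-1)}g+k(3q+k)$.
\end{theorem}

\begin{proof}
Let $j$ be the least integer with $j\ge q+1$ and $2j(k-1)>g-q$. Then $\Hom_j(Y)$ is nonempty of dimension $2j-q+1<2jk-g+1$. By \eqref{eq:dim}, some $\varphi\in\Hom_{jk}(X)$ does not factor through $f$.

Let $M$ be a line bundle on $Y$ of degree $m\ge2q+k$, and set $A=\varphi^*\OO(1)+f^*M$. Since $M$ is very ample and $k$ is prime, $A$ is birational. Since $1$ and $\varphi$ are independent over $\CC(Y)$, we have $h^0(A)\ge2h^0(M)\ge k+2$. By Lemma~\ref{lem:birational}, all degrees from $k(j+m-1)$ to $k(j+m)$ occur. Let $m$ vary, and note that $j\le q+1+g/(2k-2)$.
\end{proof}

\section{Families of morphisms}\label{sec:families}

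In this section $Z$ is an irreducible component of $\Hom_e(X)$, with its reduced structure, and $\varphi$ is a general member of $Z$. We assume that $\varphi$ is indecomposable. Let $D$ be its polar divisor, and set
\[
z=\dim Z,\qquad \nu=h^0(L),\qquad a=z-\nu-1.
\]
All base-point-free pairs of sections of $L$ define members of $Z$, so $z\ge2\nu-1$. Equivalently,
\begin{equation}\label{eq:a}
\nu\le a+2,\qquad z\le2a+3.
\end{equation}
If $\nu\ge3$, then $H^0(D)\not\subset\CC(\varphi)$. In that case $L$ is birational, and $\varphi$ is symmetric by Lemma~\ref{lem:birational}.

We use the following case of the linear Kneser theorem \cite{HLX}: \emph{if a separable field extension of degree $e$ has no proper intermediate field, then any two nonzero subspaces $A,B$ satisfy $\dim AB\ge\min\{e,\dim A+\dim B-1\}$.} Results of this kind are applied to scrollar invariants in \cite{VV}.

The tangent space $T$ of $Z$ at $\varphi$ consists of the derivatives $\dot\varphi\in H^0(2D)$ along arcs in $Z$. Let $R\subset\CC(X)$ be its span over $\CC(\varphi)$. The kernel of the restriction of $T$ to the fiber $D$ has dimension at most $\nu$, so
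\begin{equation}\label{eq:R}
\dim R\ge z-\nu=a+1.
\end{equation}

The next lemma is an infinitesimal analogue of the Castelnuovo-type growth of sums of moving divisors in \cite{AH}.

\begin{lemma}\label{lem:growth}
We have $r_i\le(r_{i-1}-a)_+$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $U_i$ be the span of $H^0(iD)$ over $\CC(\varphi)$. The splitting of $\varphi_*\OO_X$ shows that $\dim U_i=e-r_{i-1}$. By \eqref{eq:R} and the Kneser theorem, it suffices to prove that $RU_i\subset U_{i+1}$.

Let $\varphi_t$ be an arc in $Z$ through $\varphi$, with polar divisors $D_t$. Since $\varphi$ is general, $h^0(iD_t)$ is constant. So any $y\in H^0(iD)$ extends to a family $y_t\in H^0(iD_t)$. We have $\dot y\in H^0((i+1)D)$. Since $y_t/\varphi_t^i$ is regular near $D$, we also have
\[
\varphi\dot y-iy\dot\varphi=\varphi^{i+1}\,\frac{\partial}{\partial t}\Bigl(\frac{y_t}{\varphi_t^i}\Bigr)\Big|_{t=0}\in H^0((i+1)D).
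\]
Hence $y\dot\varphi\in U_{i+1}$.
\end{proof}

\begin{corollary}\label{cor:unobstructed}
If $3e\ge2g+4$, then $\varphi$ is unobstructed.
\end{corollary}

\begin{proof}
We have $r_3=0$ for degree reasons. If $r_2>0$, then \eqref{eq:r}, Lemma~\ref{lem:growth} and \eqref{eq:dim} give
\[
g=r_0+r_1+r_2\le3(r_0-a)=3(e-z+2)\le3(g-e+1)\le g-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose that $\varphi$ is symmetric and obstructed, and that $a\ge2$ or $4e>2g-2$. Then $X$ has an unobstructed morphism of a degree $\mu$ with
\[
2\mu\le g+e-z+6.
\]
\end{proposition}

\begin{proof}
Take $\mu$ and $l$ as in Proposition~\ref{prop:walk}. Here $l\ge2$. By Lemma~\ref{lem:growth}, $r_{2j+1}-r_{2j+2}\ge a$ for $0\le j\le l-2$. Since $r_0=e-z+2+a$, we get
\begin{align*}
2\mu&=2l+g+r_0-\sum_{j\ge0}(r_{2j+1}-r_{2j+2})\\
&\le2l+g+r_0-(l-1)a=g+e-z+6-(l-2)(a-2).
\end{align*}
This suffices if $a\ge2$. If $4e>2g-2$, then $r_4=0$ and $l=2$.
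\end{proof}

\begin{lemma}\label{lem:transposition}
If $\varphi$ is not symmetric, then $a=z-3$ and
\[
g\le\sum_{i\ge1}(e-1-ia)_+.
\]
\end{lemma}

\begin{proof}
We have seen that $\nu=2$, so $a=z-3$. For a branch point $\beta\in\CC$, let $B_\beta$ be the part of the ramification divisor lying over $\beta$. A primitive permutation group containing a transposition is the symmetric group, so $\deg B_\beta\ge2$ for all $\beta$.

Along an arc $\varphi_t$ in $Z$ the ramification type is constant. Near a ramification point of index $m$ over $\beta$, write $\varphi_t-\beta(t)=(\zeta-x(t))^mu_t(\zeta)$. Differentiating in $t$ shows that $\dot\varphi$ restricts to the constant $\dot\beta$ on the scheme $B_\beta$.

Let $\mathcal A\subset\varphi_*\OO_X$ be the subalgebra of functions which are constant on each scheme $B_\beta$. Its colength is
\[
\sum(\deg B_\beta-1)\ge\tfrac12\sum\deg B_\beta=g+e-1.
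\]
Since $\deg\varphi_*\OO_X=-(g+e-1)$, we have $\mathcal A=\bigoplus_{j=1}^e\OO(-c_j)$ with $c_j\ge0$ and $\sum c_j\ge2(g+e-1)$.

Products of $i$ elements of $T$ are sections of $\mathcal A(2i)$. They span $R^i$, which has dimension at least $\min\{e,1+ia\}$ by the Kneser theorem. So at most $(e-1-ia)_+$ of the $c_j$ exceed $2i$. Therefore
\[
2(g+e-1)\le\sum c_j\le2\sum_{i\ge0}(e-1-ia)_+ ,
\]
and cancelling the term $i=0$ gives the result.
\end{proof}

\section{A converse to the Castelnuovo--Severi inequality}\label{sec:converse}

Double and triple covers of curves of small genus require direct constructions. We give these first, in the forms needed later.

\subsection{Double and triple coverings}

\begin{proposition}\label{prop:double}
Let $f:X\to Y$ be a double covering, where $g\ge2$ and $Y$ has genus $q$. If
\[
d\ge\max\{g-2q+1,\ 2q+3,\ (g+q+3)/2\},
\]
then $X$ has a morphism of degree $d$ which factors through no double covering.
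\end{proposition}

\begin{proof}
Write $f_*\OO_X=\OO_Y\oplus\OO_Y(-\eta)$. Then $\deg\eta=g-2q+1$ and $K=f^*(K_Y+\eta)$. Let $P$ and $Q$ be general effective divisors on $Y$ of degrees $d-2q-2\ge1$ and $d-\deg\eta\ge0$.

Since $\deg(P+Q)=2d-g-3\ge q$, the divisor $P+Q$ is nonspecial, and $\eta-P+Q$ is a general line bundle of degree $2q+2$. Write $\eta-P+Q=2M$. Then $M$ is general of degree $q+1$, so $|M|$ is a base-point-free pencil. Its pullback defines a morphism $\tau_0$ of degree $2q+2$ on $X$.

Put $N_1=2f^*M$. Since $H^0(K_Y-2M)=0$, we have
\[
H^0(K-N_1)=f^*H^0(K_Y+P-Q).
\]
Let $D_1$ consist of one point over each point of $P$. By the residue theorem and Lemma~\ref{lem:polar}, $D_1$ is the polar divisor of a rational section of $N_1$. Moreover,
\[
H^0(K-N_1-2D_1)\cong H^0(K_Y-P-Q)=0.
\]
Lemma~\ref{lem:cone} gives a sequence of morphisms of degree $d$ converging to $\tau_0$ locally uniformly outside $D_1$.

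The curve $X$ has finitely many involutions $\iota$, and $D_1\cap\iota(D_1)=\varnothing$ for each of them because $P$ is general. A subsequence invariant under $\iota$ would therefore converge uniformly on all of $X$. This is impossible, as $d>\deg\tau_0$.
\end{proof}

For triple coverings we follow \cite{Shin} in working on the ruled surface of the Tschirnhausen module.

\begin{proposition}\label{prop:triple}
Let $f:X\to Y$ be a triple covering, where $Y$ has genus $q$ and $g\ge9q+10$. Then $X$ has a symmetric morphism of every degree $d$ with $(2g+4)/3\le d\le g-3q+2$.
\end{proposition}

\begin{proof}
Write $f_*\OO_X=\OO_Y\oplus\EE^\vee$ and $b=\deg\EE=g-3q+2$. By \cite[Theorem~2.1]{CE}, $X$ embeds over $Y$ in $\PP(\EE)$, and $\OO(1)|_X=K-f^*K_Y$, which has degree $2b$. The hypotheses give
\begin{equation}\label{eq:triple}
b\ge6q+12,\qquad b\ge d\ge\frac{2b}3+2q\ge\frac b2+3q+2.
\end{equation}
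By Lemma~\ref{lem:birational}, it suffices to find a birational line bundle $A$ with
\begin{equation}\label{eq:window}
\deg A-h^0(A)+2\le d\le\deg A.
\end{equation}

\emph{Suppose that $\EE$ is semistable.} Let $B_m\subset\Pic^m(Y)$ be the locus of those $M$ with $H^1(\EE^\vee\otimes M)\ne0$. By Raynaud \cite{Raynaud}, a general twist of a semistable bundle of rank two has $H^0=0$ or $H^1=0$. So $B_m$ is a proper closed subset for $m\ge b/2+q-1$.

Subtracting a point of $Y$ maps $B_{m+1}$ into $B_m$. Since $Y$ generates its Jacobian, $B_{m+1}$ is then empty or of codimension at least two, and so $B_{m+1}+Y\ne\Pic^{m+2}(Y)$. Thus $\EE^\vee\otimes M$ is globally generated for general $M$ of degree at least $b/2+q+1$.

Take $M$ general of degree $m=d-2q\ge b/2+q+2$, and set $G=\EE^\vee\otimes M$. Both $G$ and $G(-y)$, for general $y\in Y$, are globally generated. The sections of $G$ are the sections of $\OO(1)\otimes M\otimes\det\EE^{-1}$ on $\PP(\EE)$. They have no base point, and they separate a point in a general fiber from every other point. They restrict injectively to the trisection $X$. The restriction $A$ of this line bundle to $X$ is therefore birational, with
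\[
\deg A=3m-b,\qquad h^0(A)\ge\chi(G)=2m-b-2q+2.
\]
This gives \eqref{eq:window}.

\emph{Suppose that $\EE$ is unstable.} Let $\EE\to M$ be a quotient line bundle of degree $m<b/2$, and let $\sigma\subset\PP(\EE)$ be the corresponding section. Then $X\cdot\sigma=3m-b\ge0$. Set
\[
m'=\min\{m,\ d-m-q\},\qquad\delta=m-m'.
\]
From $b/3\le m<b/2$ and \eqref{eq:triple} we get $m'\ge2q+1$ and $\delta\le3m-b$. Choose a subscheme $P\subset X\cap\sigma$ of length $\delta$. It maps isomorphically onto a divisor $\Delta$ of $Y$. Set $M'=M-\Delta$, which is very ample, and $A=f^*M'+P$.

We claim that $A$ has a section which vanishes at no point of $P$ and does not come from $Y$. If $\delta=0$, it is given by $M^{-1}\subset\EE^\vee\subset f_*\OO_X$. Let $\delta>0$. Since $H^0(K_Y-M')=0$, we have
\[
H^0(K-f^*M')=H^0(\EE\otimes(K_Y-M')).
\]
So these sections extend to $\PP(\EE)$, and on $\sigma$ they become sections of $K_Y-M'+M=K_Y+\Delta$. The sum of the residues along $\Delta$ annihilates them, and it generates the dual of $H^0((K_Y+\Delta)|_\Delta)$. By Lemma~\ref{lem:polar}, $P$ is the polar divisor of a rational section of $f^*M'$. This section does not come from $Y$, because $P$ contains no fiber of $f$.

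It follows that $A$ is birational, with $\deg A=m+2m'$ and $h^0(A)\ge m'-q+2$. Hence $\deg A-h^0(A)+2\le m+m'+q\le d$. Finally, $\deg A$ equals $3m\ge b$ or $d+m'-q$, and both are at least $d$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:sharp}
Let $X$ have genus $g\ge2$, and let $d\ge(2g+4)/3$ be an integer. Then $X$ admits a symmetric morphism of degree $d$ if and only if $X$ is not a double cover of a curve of genus $q$ with $d\le g-2q$. When such a morphism exists, it can be chosen unobstructed.
\end{theorem}

\begin{proof}
If $X$ is such a double cover, every morphism of degree $d$ factors through it by the Castelnuovo--Severi inequality. As $d>2$, none is symmetric. The last assertion follows from Corollary~\ref{cor:unobstructed}.

It remains to prove existence. By Halphen's theorem \cite[IV, 6.1]{Hartshorne}, $X$ has a nonspecial very ample line bundle of degree $g+3$. Lemmas~\ref{lem:birational} and~\ref{lem:add} then give all degrees $d\ge g+1$. So assume that $d\le g$, that $X$ is not a double cover of the excluded kind, and that $X$ has no symmetric morphism of degree $d$. Set $s=g-d-1\ge-1$. Then
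\begin{equation}\label{eq:s}
d\ge2s+6,\qquad g=d+s+1\ge3s+7.
\end{equation}
We have $\gon X\le(g+3)/2\le d$. Let $e$ be the largest degree not exceeding $d$ of a morphism on $X$. By Lemma~\ref{lem:add}, every component of $\Hom_e(X)$ has dimension
\begin{equation}\label{eq:z}
z\ge e-s.
\end{equation}
We use the notation of Section~\ref{sec:families}, together with the following observation.

\smallskip
\noindent$(*)$ \emph{Suppose that a component of $\Hom_{e'}(X)$, with $e'\le d$, has a symmetric general member and dimension $z\ge e'-s$. If $a\ge2$ or $4e'>2g-2$, then $e=d$.}
\smallskip

Indeed, either that member is unobstructed, or Proposition~\ref{prop:bound} gives an unobstructed morphism of a degree $\mu$ with $2\mu\le g+s+6\le2d+1$. In both cases there is an unobstructed morphism of degree at most $d$. Hence there is a morphism of degree $d$, by Lemma~\ref{lem:add}.

\begin{step}\label{step:large}
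We have $3e\ge4s+14$.
\end{step}

This holds if $e=d$. Set $\gamma=\gon X$. If $2\gamma\le d$, then
\[
e\ge\lfloor d/\gamma\rfloor\gamma\ge\tfrac23(d+1)\ge\tfrac13(4s+14).
\]
So we may assume that $2\gamma>d$, and hence that $\gamma\ge s+4$.

Suppose first that there is a base-point-free line bundle $L$ of degree $s+4$ with $h^0(2L)\ge4$. The series $|2L|$ maps $X$ with some degree $k$ onto a curve of degree $n\ge3$, where $kn=2s+8$. Apply Lemma~\ref{lem:birational} to the normalization of this curve. If $k=1$, we get a morphism of degree $2s+6$. If $k\ge2$, we get a morphism on $X$ of degree $k(n-1)$, which lies between $\frac23(2s+8)$ and $2s+6$. Both cases prove Step~\ref{step:large}, so we may assume that there is no such $L$.

By \cite{FHL}, $\dim W^1_\gamma(X)\le1$, so $\dim\Hom_\gamma(X)\le4$. If $\gamma=s+4$, then \eqref{eq:dim} and our assumption give $\dim\Hom_\gamma(X)=3$. In either case, Lemma~\ref{lem:add} yields a symmetric morphism whose degree lies in $(\gamma,d]$.

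Let $e'$ be the largest such degree, and take a component of $\Hom_{e'}(X)$ with symmetric general member. By Lemma~\ref{lem:add}, its dimension satisfies $z\ge e'-s\ge5$. Suppose that $a\le1$. Then \eqref{eq:a} forces $z=5$, $\nu=3$ and $e'=s+5$. The corresponding line bundle $L'$ gives a plane model of degree $s+5\ge4$, so $h^0(2L')\ge6$. For a general point $p$, the bundle $L=L'-p$ is then of the kind just excluded. Hence $a\ge2$, and $e=d$ by $(*)$.

\begin{step}\label{step:field}
Every $\varphi_0\in\Hom_e(X)$ factors through a covering $f:X\to Y$, of some degree $k\ge1$, with the following property. Some component of $\Hom_e(X)$ is the pullback of a component $Z$ of $\Hom_n(Y)$, where $e=kn$, and the general member $\psi$ of $Z$ is indecomposable.
\end{step}

The \emph{field} of a component of $\Hom_e(X)$ is the subfield of $\CC(X)$ generated by its members. Among such fields containing $\varphi_0$, choose a maximal one, $\CC(Y)$. A component with this field is the pullback of a component $Z$ of $\Hom_n(Y)$.

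If $Y$ is rational, the general member of $Z$ is symmetric. So suppose that $Y$ is irrational and that the general member of $Z$ is decomposable. The members of $Z$ lying in a given proper subfield of $\CC(Y)$ form a proper closed subset, and there are only countably many subfields of positive genus. A very general member therefore factors through a rational curve. It follows that, for some $m\ge2$ and some component $Z'$ of $\Hom_{n/m}(Y)$, composition gives a dominant map $\Hom_m(\PP^1)\times Z'\to Z$.

The members of $Z'$ generate $\CC(Y)$. Only finitely many subfields contain a given member $\psi_1$ of $Z'$, so $\psi_1$ and a general member $\psi_2$ already generate $\CC(Y)$. Hence
\[
\psi_1^*\OO(1)+(m-1)\psi_2^*\OO(1)
\]
is birational of degree $n$. Its base-point-free pencils give an irreducible family of morphisms which generate $\CC(Y)$, and the general one is symmetric. By maximality, a component of $\Hom_e(X)$ containing their pullbacks again has field $\CC(Y)$. This component has the required property.

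\smallskip
Fix $f$, $Z$ and $\psi$ as in Step~\ref{step:field}. Let $q$ be the genus of $Y$, and let $z,\nu,a,r_i$ refer to $\psi$. By \eqref{eq:z} and Step~\ref{step:large},
\begin{equation}\label{eq:4z}
z\ge kn-s,\qquad 4z\ge kn+14.
\end{equation}

\begin{step}
We have $k\ge2$.
\end{step}

Suppose that $k=1$. If $\psi$ were not symmetric, then $a=z-3$, and so
\[
e-1-a\le s+2,\qquad 3a\ge3(e-s-3)\ge s+5.
\]
The sum in Lemma~\ref{lem:transposition} would have at most three nonzero terms, each at most $s+2$. This would give $g\le3s+6$, contrary to \eqref{eq:s}. So $\psi$ is symmetric.

We have $z\ge e-s\ge(s+14)/3>4$. If $a\le1$, then $z=5$ and $\nu=3$ by \eqref{eq:a}. In that case $s\le1$, and $X$ has a plane model of degree $e\le s+5\le6$, so that $2g-2\le e(e-3)<4e$. Thus $(*)$ applies in all cases and gives $e=d$. But then $\psi$ is a symmetric morphism of degree $d$, a contradiction.

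\begin{step}
The morphism $\psi$ is unobstructed on $Y$.
\end{step}

Otherwise $1\le r_2\le r_0-2a$ by Lemma~\ref{lem:growth}, that is, $2a+\nu\le n$. Using \eqref{eq:a}, we get
\begin{equation}\label{eq:special}
4z=3(2a+\nu)+(\nu-2a+4)\le3n+6.
\end{equation}
Comparison with \eqref{eq:4z} gives $k=2$, $n\ge8$ and $z\ge8$. In particular $a\ge2$. If $\nu=2$, then $4z=4a+12\le2n+8$, contrary to \eqref{eq:4z}. So $\nu\ge3$, and $\psi$ is symmetric.

Step~\ref{step:large} gives $3n\ge2s+7$. Together with $n\ge8$ this gives $4n\ge2s+15$, and hence $2n\ge s+8$. Also $q\le(g+1)/2$. By Proposition~\ref{prop:bound}, $Y$ has an unobstructed morphism of a degree $\mu$ with
\[
2\mu\le q+n-z+6\le\frac{d+s+2}{2}+(s-n)+6\le\frac d2+s+3\le d.
\]
By Lemma~\ref{lem:add} and the maximality of $e$, we have $n=\lfloor d/2\rfloor\ge s+3$. Then $z\ge2n-s\ge n+3$, which contradicts \eqref{eq:special}.

\begin{step}\label{step:double}
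We have $k=2$ and $q\le s+1$.
\end{step}

Since $\psi$ is unobstructed, $z=2n-q+1$. Also $n=\lfloor d/k\rfloor$, by Lemma~\ref{lem:add} and the maximality of $e$. So \eqref{eq:4z} and \eqref{eq:s} give
\[
q\le s+1-(k-2)n,\qquad 2s+6\le d\le kn+k-1.
\]
Eliminating $s$, we obtain $(k-4)(n-1)+2q+1\le0$. Hence $k\le3$.

If $k=3$, then $3q\le3s+5-d$, and therefore
\[
g-9q\ge4d-8s-14\ge10,\qquad g-3q+2\ge2d-2s-2>d.
\]
Proposition~\ref{prop:triple} then gives a symmetric morphism of degree $d$, a contradiction. So $k=2$ and $q\le s+1$.

\smallskip
\noindent\emph{End of the proof.}
By Steps~\ref{step:field} and~\ref{step:double}, every morphism of degree $e$ factors through a double covering of a curve of genus $q\le s+1$. Fix one such covering. By hypothesis $d\ge g-2q+1$, and \eqref{eq:s} gives $d\ge2q+3$ and $2d\ge g+q+3$. By Proposition~\ref{prop:double}, there is a morphism of degree $d$ which factors through no double covering. Then $e=d$, and this morphism contradicts the first sentence of this paragraph.
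\end{proof}

\begin{remark}\label{rem:sharp}
The threshold is optimal. Let $m\ge3$, and let $X$ be the trigonal curve $y^3=F(x)$, where $F$ is squarefree of degree $3m$. Then $g=3m-2$ and $\EE=\OO(m)\oplus\OO(2m)$. By Maroni's theorem (\cite{Maroni}; cf.~\cite{MS,Shin}), every morphism of degree less than $2m=(2g+4)/3$ factors through $x$. So there is no symmetric morphism of degree $d=2m-1$. No double covering accounts for this: if $X$ is a double cover of a curve of genus $q$, then $g-2q\le2<d$ by the Castelnuovo--Severi inequality.
\end{remark}

\end{document}
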